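# Short Proofs for the Efficiency of Density Deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wager (2015) identified the exponential families that lose the least information under Gaussian noise, and argued that maximum likelihood in a log-polynomial family is nearly minimax around a Gaussian carrier. We give short proofs of both results. The minimax argument consists of a deterministic expansion of the maximum likelihood estimator and an explicit formula for the Bayes risk of a finite prior. It determines the ratio of the estimator's risk to the minimax risk within a factor 5/4, for every degree and signal strength. It also shows that the constant printed in the original minimax theorem is incorrect, so we prove that theorem with a corrected constant.

## 1 Introduction

In Gaussian density deconvolution, an unknown density $g$ must be estimated from independent observations
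$$X_i=\mu_i+\varepsilon_i,\qquad \mu_i\sim g,\quad \varepsilon_i\sim N(0,1),\quad i=1,\dots,n. \tag{1}$$
Over fixed smoothness classes the best rates are logarithmic, and kernel estimators attain them (Carroll and Hall, 1988; Fan, 1991). Efron (2014) instead fits a small exponential family for $g$ by maximum likelihood.

Wager (2015) explained the success of this method through two results. The first identifies the $p$-parameter families that retain the largest share of their Fisher information, and shows that this share is exponentially small in $p$ near a Gaussian (his Theorems 3 and 5). The second says that the log-polynomial fit is within a constant factor of the local minimax risk (his Theorem 6).

The second result has the long proof, and we know of no later one. It identifies the limiting minimax risk with that of an infinite Gaussian sequence model. This takes an empirical process expansion, multivariate least favorable priors, an approximation in the dimension, and an exchange of limits. Pinsker's theory is then applied to the sequence model.

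Our proof never compares the two minimax problems. We compute the risk of the estimator by Taylor's theorem, and we bound the minimax risk using one finite prior and the central limit theorem. The only decision-theoretic input is the scalar constant 5/4 of Donoho, Liu and MacGibbon (1990), which Wager also uses. A one-line calculation replaces it if one accepts $e$ in place of 5/4.

Two of the original assertions are false as printed: the value of the constant in Theorem 6, and the uniqueness clause in Theorem 3. We give counterexamples and prove corrected forms. Our constant is the best one that the original line of argument could produce.

### 1.1 Theoretical Setup: Local Tilts of a Carrier

Let $\Omega=[-M,M]$, let $g_0$ be a carrier density on $\Omega$, and let $K(\mu,\cdot)$ be the density of $X$ given $\mu$. Both $g_0$ and $K$ are continuous and positive. For bounded $u$, let $g_u\propto g_0e^u$ be the tilted density and $f_u$ the resulting density of $X$. Write $E_0$ and $\|\cdot\|$ for the expectation and $L^2$ norm under the carrier, $D$ for Kullback–Leibler divergence, and
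$$V(u)=\operatorname{Var}_0u(\mu),\qquad Su(x)=E_0[u(\mu)\mid X=x]-E_0u(\mu).$$
Uniformly for $u,v$ in a bounded subset of $L^\infty(\Omega)$,
$$g_u/g_0=1+u-E_0u+O(\|u\|_\infty^2),\qquad f_u/f_0=1+Su+O(\|u\|_\infty^2), \tag{2}$$
$$2D(g_u,g_v)=V(u-v)+O(\|u\|_\infty^3+\|v\|_\infty^3). \tag{3}$$
The first formula expands the exponential, and the second is its conditional expectation given $X$. The third follows from the first and Taylor's formula for the log-partition function, which reads
$$D(g_u,g_v)=\int_0^1(1-t)\operatorname{Var}_{g_{u+t(v-u)}}(v-u)\,dt.$$

Outside Section 2.1 we use Wager's cyclic Gaussian model. Take $\tilde\mu\sim N(0,\sigma^2)$ and $\tilde X=\tilde\mu+\varepsilon$, and reduce both modulo $2M$ to obtain $(\mu,X)\in\Omega^2$. This defines $g_0$ and $K$ as wrapped Gaussians. Let $H_j$ be the orthonormal Hermite polynomials, and set
$$h_j(\mu)=H_j(\mu/\sigma),\qquad r^2=1+\sigma^{-2}.$$
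The true density is $g_{\tau/\sqrt n}$, where, for given $\kappa>1$ and $C>0$,
$$\tau\in A=\Big\{\sum_{j\ge1}\gamma_jh_j:\ \sum_{j\ge1}\kappa^{2j}\gamma_j^2\le C^2\Big\}.$$

Section 2 treats relative efficiency and Section 3 treats minimaxity. Proofs not given there are in the appendix.

The ingredients are classical. The spectral analysis of conditional expectation goes back at least to Lancaster (1958), and Abbe and Zheng (2010) use its Hermite form for local perturbations of Gaussians. Quadratic approximations like (3) appear in Barron and Sheu (1991). Expanding an estimator in the empirical distribution function follows Boos and Serfling (1980) and Clarke (1983). Taking limits on a finite subexperiment is Le Cam's device (see van der Vaart, 1998), and the Bayes rule for Kullback–Leibler loss is from Aitchison (1975). Our weights are those of Pinsker (1980), and our product prior is the rectangle construction of Donoho, Liu and MacGibbon (1990). Van Trees inequalities offer another elementary route to lower bounds (Gassiat and Stoltz, 2024; Young, 2026). We use finite priors because they preserve the constant 5/4.

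**Remark: Conventions.** As in Wager's proofs, risk means expected loss, and the polynomial model consists of polynomial tilts of the wrapped carrier. He confines all estimators to a bounded regularity class. We maximize the likelihood over an arbitrary fixed compact neighborhood of zero and leave the competing estimators unrestricted. Admitting more competitors only strengthens near-minimaxity.

## 2 Relative Efficiency and the Most Favorable Families

### 2.1 General Carriers

Let $T$ be a statistic with $p$ centered, linearly independent coordinates. By (2), the Fisher information for a tilt in direction $t$ is $V(t)$ from $\mu$ and $\|St\|^2$ from $X$. The relative efficiency of $T$ is therefore
$$\rho(T)=\min_{0\ne t\in\operatorname{span}T}\|St\|^2/V(t).$$
Let $P$ be the integral operator on $L^2(\Omega)$ with kernel
$$P(\mu_1,\mu_2)=\sqrt{g_0(\mu_1)g_0(\mu_2)}\int_\Omega\frac{K(\mu_1,x)K(\mu_2,x)}{f_0(x)}\,dx.$$

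**Theorem 1.** *The operator $P$ has eigenvalues $1=\lambda_1\ge\lambda_2\ge\dots\ge0$ and orthonormal eigenfunctions $\zeta_1=\sqrt{g_0},\zeta_2,\dots$. Put $T_j=\zeta_{j+1}/\sqrt{g_0}$. Every $p$-dimensional statistic satisfies $\rho(T)\le\lambda_{p+1}$, with equality for $(T_1,\dots,T_p)$. If the eigenvalues are distinct, the spans of $(T_1,\dots,T_p)$, $p\ge1$, form the only nested sequence of maximizers.*

The word "nested" is missing from the original statement, and it is needed. If $\lambda_2>\lambda_3$, then $(T_1+\epsilon T_3,T_2)$ is also a maximizer for all small $\epsilon$.

### 2.2 Gaussian Carriers

Put $W=\tilde X/\sqrt{1+\sigma^2}$. Given $\tilde X$, the variable $\tilde\mu/\sigma$ is $N(W/r,1-r^{-2})$, so
$$E_0\big[e^{t\tilde\mu/\sigma-t^2/2}\mid\tilde X\big]=e^{(t/r)W-(t/r)^2/2}.$$
Since $e^{tz-t^2/2}=\sum_jH_j(z)t^j/\sqrt{j!}$, comparing coefficients gives
$$E_0[h_j(\tilde\mu)\mid\tilde X]=r^{-j}H_j(W). \tag{4}$$
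Wrapping can only discard information, so the hardness bound holds without the error term of the original.

**Theorem 2.** *For every $M$ and every $p$-dimensional statistic, $\rho(T)\le r^{-2p}$. For $(h_1,\dots,h_p)$, the information matrices from $\mu$ and from $X$ tend, as $M\to\infty$, to the identity and to $\operatorname{diag}(r^{-2},\dots,r^{-2p})$. This family therefore attains the bound in the limit.*

The next lemma handles every passage to the limit in $M$.

**Lemma 3.** *For each $M$, the set $A$ is bounded in $L^\infty(\Omega)$. As $M\to\infty$, uniformly over $\tau,\tau'\in A$ with coefficients $\gamma,\gamma'$,*
$$\operatorname{Cov}_0(\tau,\tau')\to\sum_j\gamma_j\gamma_j',\qquad E_0[S\tau\,S\tau']\to\sum_jr^{-2j}\gamma_j\gamma_j'.$$

## 3 Local Minimaxity of the Polynomial Fit

Let $h=(h_1,\dots,h_p)$, and let $\Theta\subset\mathbb R^p$ be a compact neighborhood of zero. Let $\hat\eta$ be a measurable maximizer of $\prod_if_{\eta\cdot h}(X_i)$ over $\Theta$, and put $\hat g^{\,p}=g_{\hat\eta\cdot h}$. Define
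$$\mathcal R_n(\hat g)=\sup_{\tau\in A}E_\tau\big[2nD(g_{\tau/\sqrt n},\hat g)\big],\qquad \mathcal R_n^*=\inf_{\hat g}\mathcal R_n(\hat g).$$
The factor 2 cancels in risk ratios. Unlabeled limits mean $n\to\infty$ followed by $M\to\infty$.

Define weights $c_j=(1-\kappa^j/m)_+$, where $m>\kappa$ solves
$$\sum_{j\ge1}(r\kappa)^{2j}\frac{c_j}{1-c_j}=C^2. \tag{5}$$
The left side equals $\sum_jr^{2j}\kappa^j(m-\kappa^j)_+$, so there is exactly one solution. Finally, set
$$U_p=\sum_{j=1}^pr^{2j}+C^2\kappa^{-2(p+1)},\qquad R=\sum_{j\ge1}r^{2j}c_j.$$

**Theorem 4.** *For all $\sigma>0$, $\kappa>1$, $C>0$ and $p\ge1$,*
$$\frac{U_p}{R}\le\liminf\frac{\mathcal R_n(\hat g^{\,p})}{\mathcal R_n^*}\le\limsup\frac{\mathcal R_n(\hat g^{\,p})}{\mathcal R_n^*}\le\frac54\,\frac{U_p}{R}. \tag{6}$$
*With Wager's degree $p=\max\{2,\lceil\log(C/\sigma)/\log(r\kappa)\rceil-1\}$, and for $C$ above a threshold depending only on $\sigma$ and $\kappa$,*
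$$\frac{U_p}{R}\le(1+r^2)\Big(1+\frac1{r^2\kappa^2}\Big). \tag{7}$$

The proof uses one lemma for the denominator and one for the numerator.

**Lemma 5.** *Let $\pi$ be a prior on finitely many polynomials $\sum_{j\le J}\gamma_jh_j\in A$. Let $B(\pi)$ be the Bayes risk, under squared error, for estimating $\gamma$ from independent $Y_j\sim N(\gamma_j,r^{2j})$, $j\le J$. Then $\liminf\mathcal R_n^*\ge B(\pi)$.*

**Lemma 6.** *Fix $d_1,\dots,d_p\in[0,1]$, put $d_j=0$ for $j>p$, and let $\hat u=\sum_{j\le p}d_j\hat\eta_jh_j$. Then*
$$\lim\mathcal R_n(g_{\hat u})=\sum_jr^{2j}d_j^2+C^2\max_j(1-d_j)^2\kappa^{-2j}.$$

### 3.1 From the Two Lemmas to the Theorem

*The upper bound in (6).* Lemma 6 with $d_1=\dots=d_p=1$ gives $\lim\mathcal R_n(\hat g^{\,p})=U_p$.

For the denominator, we use the following fact about one observation $N(\vartheta,1)$ under squared error. For every $a>0$, some finitely supported prior on $[-a,a]$ has Bayes risk at least $\frac45a^2/(1+a^2)$. Indeed, the least favorable prior is finitely supported (Ghosh, 1964), and its Bayes risk satisfies this bound (Donoho, Liu and MacGibbon, 1990).

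For each of the finitely many $j$ with $c_j>0$, draw $\gamma_j/r^j$ independently from this prior with $a^2=c_j/(1-c_j)$. By (5), the product prior is supported in $A$. Its Bayes risk is the sum of the coordinate risks, so Lemma 5 gives
$$\liminf\mathcal R_n^*\ge\frac45\sum_jr^{2j}c_j=\frac45R.$$

*The lower bound in (6).* Whenever $c_j>0$ we have $\kappa^j=m(1-c_j)$. Thus (5) says that $C^2/m^2=\sum_jr^{2j}c_j(1-c_j)$, or
$$R=\sum_jr^{2j}c_j^2+C^2/m^2. \tag{8}$$
Also $\max_j(1-c_j)\kappa^{-j}=1/m$. Lemma 6, applied with $d_j=c_j$ and a large enough degree, therefore gives $\limsup\mathcal R_n^*\le R$.

*The bound (7).* Write
$$v_p=\sum_{j\le p}r^{2j}=\sigma^2r^{2p+2}(1-r^{-2p}),\qquad b_p=C^2\kappa^{-2p},\qquad y=v_p/b_p.$$
The weights decrease, so (8) gives $R\ge c_p^2v_p+(1-c_p)^2b_p\ge v_pb_p/(v_p+b_p)$. Hence
$$U_p/R\le(1+y)\big(1+\kappa^{-2}/y\big).$$
For large $C$, the chosen degree satisfies
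$$\sigma^2(r\kappa)^{2p}<C^2\le\sigma^2(r\kappa)^{2p+2} \tag{9}$$
and $1-r^{-2p}\ge r^{-2}$. Thus $(r\kappa)^{-2}\le y\le r^2$. The bound on $U_p/R$ is convex in $y$ and equals the right side of (7) at both endpoints. ∎

**Remark: Dispensing with the Scalar Constant.** Let $\xi\sim N(0,1)$. The uniform prior on $\{\pm a\}$ has Bayes risk
$$a^2e^{-a^2/2}E\operatorname{sech}(a\xi)\ge a^2e^{-a^2/2}/E\cosh(a\xi)=a^2e^{-a^2}.$$
Taking independent $\gamma_j=\pm r^j\sqrt{c_j}$ thus proves (6) with $e$ in place of 5/4, without the cited fact.

### 3.2 The Size of the Constant

With $\theta=\log r/\log(r\kappa)$, the constant printed by Wager is $\beta/\alpha$, where $\beta=(1+r^2)\sigma^{2-2\theta}$ and
$$\alpha=\frac45\,\frac{r^2(\kappa-1)}{(r^2-1)(r^2\kappa-1)}\left(\frac{(r^2\kappa-1)(r^2\kappa^2-1)}{r^2\kappa(\kappa-1)}\right)^{2\theta}.$$
His argument passes through the same quantities $U_p$ and $\frac45R$, so it cannot improve on (6). His estimate $U_p\le\beta C^{2\theta}$ is correct and follows from (9), but his estimate $\frac45R\ge\alpha C^{2\theta}$ is not. As $\kappa\downarrow1$ we have $\alpha\to\infty$, so the printed theorem would put a risk ratio below 1.

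The printed constant also fails in his example $\sigma=1$, $\kappa=2$, where $\beta/\alpha=1.862\ldots$. Here degree $p$ is used for $8^p<C^2\le8^{p+1}$. At $C^2=8^p$, summing the geometric series gives, as $p\to\infty$,
$$m\sim\tfrac{45}{28}\,2^p,\qquad R\sim\tfrac{158}{135}\,2^p,\qquad U_p\sim\tfrac94\,2^p.$$
So $U_p/R$ tends to $1215/632=1.922\ldots$ at the left endpoint, and likewise to $135/79=1.708\ldots$ at the right. As functions of $C^2$, $U_p$ is affine and $R$ is concave, since $dR/d(C^2)=m^{-2}$. The ratio is therefore largest at an endpoint. By (6), the best constant valid for all large $C$ lies between **1.92 and 2.41**.

The calculation in his appendix leads to the exponent $\theta$ in $\alpha$, in place of $2\theta$, but this change does not repair the theorem. Near the left endpoint of (9), comparison with the fit of degree $p-1$ shows that the limiting risk ratio is at least
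$$U_p/U_{p-1}\longrightarrow(r^2+\kappa^{-2})/2\qquad(p\to\infty).$$
The amended constant is asymptotic to $5r^2/(4\kappa)$ as $\sigma\to0$, which is smaller when $\kappa=3$. The same comparison shows that the closed-form constant given by (6) and (7) is always within a factor 5 of the best possible. All the competitors used in these counterexamples are polynomial tilts of the carrier.

## 4 Discussion

Near-minimaxity needs only the risk of one estimator and the Bayes risk of one prior. Both are finite-dimensional calculations, and the infinite ellipsoid enters only through the envelope in the proof of Lemma 3.

The growth of (7) with $r$ comes from the choice of degree. Suppose that $c_1\ge1/2$, and take instead the largest $p$ with $c_p\ge1/2$. Then $\kappa^{p+1}>m/2$, and (8) gives $U_p\le4R$, which is the truncation comparison of Donoho, Liu and MacGibbon (1990). With this degree, the polynomial fit is within a factor 5 of minimax for every $\sigma$ and $\kappa$.

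## A Proofs

### Proof of Theorem 1

The kernel of $P$ is continuous and symmetric, so $P$ is compact and self-adjoint. By Fubini's theorem and Jensen's inequality,
$$\langle\sqrt{g_0}\,t,\,P\sqrt{g_0}\,t\rangle=\big\|E_0[t(\mu)\mid X]\big\|^2\in\big[0,\|t\|^2\big],$$
and $t=1$ attains the upper value. The spectral theorem gives the stated eigenvalues and, for centered $t$,
$$\|St\|^2=\sum_{j\ge1}\lambda_{j+1}\big(E_0[tT_j]\big)^2.$$
Hence $\rho(T_1,\dots,T_p)=\lambda_{p+1}$. Every $p$-dimensional space of centered functions contains some $t\ne0$ orthogonal to $T_1,\dots,T_{p-1}$, and this $t$ has $\|St\|^2\le\lambda_{p+1}\|t\|^2$. If the eigenvalues are distinct, equality forces $t\propto T_p$. Uniqueness of the nested sequence follows by induction. ∎

### Proof of Theorem 2

Choose $t\neq0$ in the span of $T$ so that $t(\mu)$ is orthogonal to $h_1(\tilde\mu),\dots,h_{p-1}(\tilde\mu)$. The variable $t(\mu)$ is a centered function of $\tilde\mu$, so its Hermite expansion has no terms of degree below $p$. Since $X$ is a function of $\tilde X$, (4) gives
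$$\|St\|\le\big\|E_0[t(\mu)\mid\tilde X]\big\|\le r^{-p}\|t\|.$$
The remaining claims follow from Lemma 3, because each $h_j$ is a multiple of an element of $A$. ∎

### Proof of Lemma 3

Mehler's formula on the diagonal states that
$$G(z)^2:=\sum_{j\ge0}\kappa^{-2j}H_j(z)^2=(1-\kappa^{-4})^{-1/2}e^{z^2/(1+\kappa^2)}.$$
Thus $G$ increases in $|z|$ and is square-integrable under $N(0,1)$. For $\tau\in A$, put $s(x)=\sum_jr^{-j}\gamma_jH_j(x/\sqrt{1+\sigma^2})$. Then $s(\tilde X)=E_0[\tau(\tilde\mu)\mid\tilde X]$ by (4). By Cauchy–Schwarz,
$$|\tau(x)|\le C\,G(x/\sigma),\qquad |s(x)|\le C\,G\big(x/\sqrt{1+\sigma^2}\big).$$
This proves the first claim.

Wrapping fixes $(-M,M)$ and never increases absolute values. Hence
$$|\tau(\mu)-\tau(\tilde\mu)|\le2C\,G(\tilde\mu/\sigma)\,1\{|\tilde\mu|\ge M\},\qquad |s(X)-s(\tilde X)|\le2C\,G(W)\,1\{|\tilde X|\ge M\}.$$
Both bounds are free of $\tau$ and tend to zero in $L^2$. Consequently $E_0\tau(\mu)\to0$, and
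$$E_0[\tau(\mu)\mid X]-s(X)=E_0\big[\tau(\mu)-\tau(\tilde\mu)+s(\tilde X)-s(X)\mid X\big]\to0$$
in $L^2$, uniformly over $A$. We may therefore replace $\tau(\mu)$ by $\tau(\tilde\mu)$ and $S\tau(X)$ by $s(\tilde X)$ in the two covariances. Orthonormality gives the stated limits. ∎

### Proof of Lemma 5

Fix $M$. Let $\pi$ give mass $\pi_k$ to $\tau_k$, with coefficient vector $\gamma^{(k)}$. Set
$$g^{(k)}=g_{\tau_k/\sqrt n},\qquad \Lambda_k=\prod_i\frac{f_{\tau_k/\sqrt n}(X_i)}{f_0(X_i)},\qquad \Lambda=\sum_k\pi_k\Lambda_k.$$
The posterior weights are $w_k=\pi_k\Lambda_k/\Lambda$. The Bayes estimator is $\bar g=\sum_kw_kg^{(k)}$, because every density $g$ satisfies
$$\sum_kw_kD(g^{(k)},g)=\sum_kw_kD(g^{(k)},\bar g)+D(\bar g,g).$$
By (2), $\log(\bar g/g_0)=n^{-1/2}\sum_kw_k(\tau_k-E_0\tau_k)+O(1/n)$, uniformly in the data. By (3), the posterior expected loss of $\bar g$ is, up to $O(n^{-1/2})$,
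$$\sum_kw_kV\Big(\tau_k-\sum_lw_l\tau_l\Big)=\sum_{k<l}w_kw_lV(\tau_k-\tau_l).$$
The marginal law of the data has density $\Lambda$ relative to their law under the carrier. Averaging gives
$$\mathcal R_n^*\ge\sum_{k<l}\pi_k\pi_l\,V(\tau_k-\tau_l)\,E_0\frac{\Lambda_k\Lambda_l}{\Lambda}-O(n^{-1/2}). \tag{10}$$

The remainder in the expansion (2) of $f_u/f_0$ has mean zero under $E_0$. For $u=\tau_k/\sqrt n$, its sum over the sample therefore has second moment $O(1/n)$. Expanding the logarithm and using the law of large numbers, we obtain under the carrier
$$\log\Lambda_k=n^{-1/2}\sum_iS\tau_k(X_i)-\tfrac12\|S\tau_k\|^2+o_P(1).$$
Apply the central limit theorem as $n\to\infty$, and then Lemma 3 as $M\to\infty$. The vector $(\log\Lambda_k)_k$ converges in law to
$$\Big(\sum_jr^{-2j}\big[\gamma^{(k)}_jY_j-\tfrac12(\gamma_j^{(k)})^2\big]\Big)_k,\qquad Y_j\sim N(0,r^{2j})\text{ independent}.$$
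These are the log-likelihood ratios of the Gaussian model in the lemma. Also $V(\tau_k-\tau_l)\to|\gamma^{(k)}-\gamma^{(l)}|^2$.

The integrands in (10) are nonnegative and continuous in the log-likelihood ratios, so Fatou's lemma for weak convergence applies to each of the two limits. Hence $\liminf\mathcal R_n^*$ is at least the sum in (10) computed in the Gaussian model. That sum is the expected total posterior variance of $\gamma$, which is $B(\pi)$. ∎

### Proof of Lemma 6

Fix $M$. The constants in $O(\cdot)$ below do not depend on $n$, on $\tau\in A$, or on the data.

**Curvature.** The function $\ell_\eta(x)=\log(f_{\eta\cdot h}(x)/f_0(x))$ is smooth in $(\eta,x)$. With derivatives taken in $\eta$,
$$\ell_0=0,\qquad \nabla\ell_0=Sh,\qquad -E_0\nabla^2\ell_0=\mathcal I:=E_0[Sh\,(Sh)^\top].$$
Convolution with a wrapped Gaussian is injective, since none of its Fourier coefficients vanish. So for $\eta\ne0$ we have both $f_{\eta\cdot h}\ne f_0$ and $S(\eta\cdot h)\ne0$. Thus $-E_0\ell_\eta=D(f_0,f_{\eta\cdot h})$ is positive away from zero, and its Hessian $\mathcal I$ at zero is positive definite. By compactness, $-E_0\ell_\eta\ge\delta|\eta|^2$ on $\Theta$ for some $\delta>0$.

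**A Deterministic Expansion.** Let $F_n$ be the empirical distribution function, let $F_0$ be the distribution function of $f_0$, and put $\Delta=\int_\Omega|F_n-F_0|$. Integration by parts gives $|\int\phi\,d(F_n-F_0)|\le\Delta\|\phi'\|_\infty$ for smooth $\phi$. Since $\int\ell_{\hat\eta}\,dF_n\ge0$ and $\|\partial_x\ell_\eta\|_\infty=O(|\eta|)$,
$$\delta|\hat\eta|^2\le\int\ell_{\hat\eta}\,d(F_n-F_0)=O(|\hat\eta|\Delta).$$
Hence $\hat\eta=O(\Delta)$. When $\Delta$ is below a fixed threshold, $\hat\eta$ is interior to $\Theta$, and
$$0=\int\nabla\ell_{\hat\eta}\,dF_n=\int Sh\,dF_n-\mathcal I\hat\eta+O(\Delta^2).$$
Therefore
$$\sqrt n\,\hat\eta=Z+O(\sqrt n\,\Delta^2),\qquad Z=\mathcal I^{-1}n^{-1/2}\sum_iSh(X_i). \tag{11}$$
Above the threshold, (11) holds trivially because $\hat\eta$ and $Sh$ are bounded.

**Taking Expectations.** By (2) and the fourth central moment of a binomial variable, $E_\tau(F_n(x)-F_0(x))^4=O(n^{-2})$ uniformly in $x$. Jensen's inequality gives $E_\tau\Delta^4=O(n^{-2})$. So the remainder in (11) is $O(n^{-1/2})$ in $L^2$, and $nE_\tau|\hat\eta|^3=O(n^{-1/2})$.

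By (2) again, up to $O(n^{-1/2})$, the vector $Z$ has mean $z=\mathcal I^{-1}E_0[Sh\,S\tau]$ and covariance $\mathcal I^{-1}$. Now (3) and the bias–variance decomposition give
$$E_\tau\big[2nD(g_{\tau/\sqrt n},g_{\hat u})\big]=V\Big(\tau-\sum_{j\le p}d_jz_jh_j\Big)+\sum_{j,k\le p}d_jd_k(\mathcal I^{-1})_{jk}\operatorname{Cov}_0(h_j,h_k)+O(n^{-1/2}).$$
As $M\to\infty$, Lemma 3 gives $\mathcal I\to\operatorname{diag}(r^{-2j})$ and $z_j\to\gamma_j$. It follows that the sum of the two main terms tends to
$$\sum_j(1-d_j)^2\gamma_j^2+\sum_jr^{2j}d_j^2,$$
uniformly over $A$. The supremum of the first sum over $A$ is $C^2\max_j(1-d_j)^2\kappa^{-2j}$. ∎
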